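\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Well-posedness from one inequality]{Anti-diffusion on the circle: well-posedness of linear equations of KdV-type from one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrose and Wright proved that the periodic initial value problem for $u_t=au_{xxx}+bu_{xx}+cu_x+du+e$ is well-posed in $H^n$ when $a$ does not vanish and $b/|a|$ has non-negative mean, even though $b$ may change sign. We give a short proof of their theorem. It rests on one weighted inequality at fixed time, which yields uniqueness when applied to a solution and existence when applied to a suitable transform of a test function. The equation is neither gauged nor regularized, and no compactness argument or pseudodifferential calculus is used. The proof also requires fewer derivatives of the coefficients.
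\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem
\be\label{ivp}
u_t=Lu+e,\qquad u(\cdot,0)=u_0,\qquad L:=a\partial_x^3+b\partial_x^2+c\partial_x+d,
\ee
where $a,\dots,e$ are real functions of $x\in X={\bf R}/M{\bf Z}$ and $t\in[0,T]$. Wherever $b<0$, the operator $L$ contains a backwards heat operator. The main theorem of Ambrose and Wright \cite[Theorem 1]{AW} says that \eqref{ivp} is nonetheless well-posed in $H^n$, provided that $a$ stays away from zero and that the mean of $b/|a|$ is non-negative. Our purpose is to prove this theorem more simply.

Equations of this kind on the real line were treated by Craig, Kappeler and Strauss \cite{CKS} when $b\ge0$. Mizuhara \cite{Mizuhara} characterized $L^2$ well-posedness for a class of third order equations on the line and on the circle. The proof in \cite{AW} begins with a gauge transformation $u=g_nv$ and an $H^n$ estimate for the transformed equation. That equation is then mollified and solved as an ordinary differential equation, and the mollifier is removed by uniform bounds and compactness. The argument closest to ours is that of Akhunov \cite{Akhunov}, who works on the line with smooth coefficients and assumes that $b/|a|$ has a bounded primitive. He proves a gauged $L^2$ estimate, transfers it to every $H^s$ by the pseudodifferential calculus, checks that the adjoint equation satisfies the same hypotheses, and concludes by duality. Gauges and weighted energies have since been used for nonlinear equations on the line \cite{AAW}, \cite{IT}, \cite{MTZ}.

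We borrow two things from earlier work. Our weight is $g_n^{-2}$, where $g_n$ is the gauge of \cite{AW}; using a weight in the energy is also the method of \cite{IT}. The passage from an estimate on test functions to existence is classical \cite[Section 23.1]{Hormander}, \cite{Lions}, and is the one used in \cite{Akhunov}. The simplification lies in how the two are joined. We write the $H^n$ energy as the quadratic form of an operator which can be inverted explicitly. The $H^{-n}$ estimate for test functions is then the forward $H^n$ inequality in another variable. In consequence there is no transformed equation, no approximate problem, no commutator of negative order, and no need to study the coefficients of the adjoint.

Section 2 contains the statement and the complete proof; see Theorem \ref{main}. Section 3, which is not needed for that proof, recovers the two regularity supplements given in \cite{AW}. We do not revisit the ill-posedness theorem or the quasilinear results of that paper.

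\section{The periodic linear problem}

\subsection{The idea of the proof and the results}
Suppose for a moment that $L$ is a matrix, and that a positive definite symmetric matrix $Q$ satisfies
$$
(Qf,Lf)\le K(Qf,f)\quad\text{for all }f.
$$
This controls the energy $(Qu,u)$ along $u_t=Lu$. Upon setting $\chi=Qf$, the same inequality reads
$$
(L^*\chi,Q^{-1}\chi)\le K(\chi,Q^{-1}\chi),
$$
and so it also controls the energy $(\chi,Q^{-1}\chi)$ along $-\chi_t=L^*\chi$, backwards in time. We will use this familiar symmetry with $Q=\Lambda^*w\Lambda$, where $w$ is a positive function and $\Lambda$ is $\partial_x^n$ made invertible by adding the mean.

All functions below are real and periodic in $x$. We write $\|\cdot\|$ for the norm of $L^2(X)$, and $(\cdot,\cdot)$ for its inner product and for the pairing of $H^{-n}$ with $H^n$. For a Banach space $B$, we abbreviate $L^p([0,T];B)$ to $L^p_TB$. The hypotheses are these:

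\begin{assumption}\label{reg}{\bf Regularity:}
$n\ge3$ is an integer, $a,b,c,d\in C([0,T];C^n)$, the derivatives $a_t$ and $b_t$ are continuous on $X\times[0,T]$, and $e\in L^1_TH^n$.
\end{assumption}

\begin{assumption}\label{disp}{\bf Non-vanishing dispersion:}
$a_0:=\min_{X\times[0,T]}|a|>0$.
\end{assumption}

\begin{assumption}\label{mean}{\bf No net anti-diffusion:}
For every $t\in[0,T]$,
$$
\bar\delta(t):=\frac1M\int_X\frac{b(x,t)}{|a(x,t)|}\,dx\ge0.
$$
\end{assumption}

The letter $K$ denotes positive constants which depend only on an upper bound for
$$
M+T+n+a_0^{-1}+\sup_{t\in[0,T]}\Big(\|a_t\|_{C^0}+\|b_t\|_{C^0}+\|a\|_{C^n}+\|b\|_{C^n}+\|c\|_{C^n}+\|d\|_{C^n}\Big).
$$
By a \emph{solution} of \eqref{ivp} we mean a function $u\in L^1_TH^3$ such that, in $L^2$,
\be\label{integral}
u(t)=u_0+\int_0^t(Lu+e)\,ds\qquad\text{for all }t\in[0,T].
\ee

\begin{theorem}\label{main}
Let Assumptions \ref{reg}, \ref{disp} and \ref{mean} hold. For every $u_0\in H^n$, the problem \eqref{ivp} has exactly one solution $u=\Psi(u_0)$. Moreover:
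\begin{enumerate}
\item $\|u(t)\|_{H^n}\le K\big(\|u_0\|_{H^n}+\|e\|_{L^1_TH^n}\big)$ for all $t\in[0,T]$;
\item $u\in C([0,T];H^{n'})$ for all $0\le n'<n$;
\item $\|\Psi(u_0)-\Psi(\tilde u_0)\|_{L^\infty_TH^n}\le K\|u_0-\tilde u_0\|_{H^n}$ for all $\tilde u_0\in H^n$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{AW}. That theorem has the same Assumptions \ref{disp} and \ref{mean}. In addition to our Assumption \ref{reg}, it asks that $n\ge4$, that $e\in L^\infty_TH^n$, and that $a$, $b$, $a_t$, $b_t$ be continuous in time with values in $C^{n+3}$, $C^{n+2}$, $C^n$, $C^n$ respectively. Its constant may depend on all of the quantities in ours and also on $\|e\|_{L^\infty_TH^n}$, so (1) gives its bound $K(\|u_0\|_{H^n}+1)$, in $H^n$ and hence in $H^{n'}$. Our uniqueness class contains all classical solutions, as well as the class $L^\infty_TH^n$ in which uniqueness is proved in \cite{AW}. When $n\ge4$, (2) gives $u\in C([0,T];C^3)$, so the solution is classical if $e$ is continuous.
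\end{remark}

With slightly smoother leading coefficients, more is true.

\begin{theorem}\label{more}
Suppose in addition that $a\in C([0,T];C^5)$, that $b\in C([0,T];C^4)$, and that $a_{xt}$ is continuous, and allow $K$ to depend on the corresponding norms. Then $u\in C([0,T];H^n)$. If $\bar\delta(t)\ge\delta_0>0$ for all $t$, then also
$$
\|u\|_{L^2_TH^{n+1}}\le K\delta_0^{-1/2}\big(\|u_0\|_{H^n}+\|e\|_{L^1_TH^n}\big).
$$
\end{theorem}

\subsection{The weight and the basic inequality}
Let $\Pi f$ be the mean of $f$ over $X$, and set
$$
\Lambda_0:=I,\qquad\Lambda_n:=\partial_x^n+\Pi.
$$
The operator $\Lambda_n$ multiplies the Fourier mode of frequency $\xi\ne0$ by $(i\xi)^n$ and fixes the constants. Since $|\xi|\ge2\pi/M$, both $\Lambda_n$ and its adjoint $\Lambda_n^*$ are isomorphisms from $H^{s+n}$ onto $H^s$ for every $s$, and their norms and those of their inverses are at most $K$.

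For $m\in\{0,n\}$, define
\be\label{weight}
w_m(x,t):=|a|^{\frac{2m}3-1}\exp\left(\frac23\int_0^x\frac{b-\bar\delta|a|}{a}\,dy\right).
\ee
Because $a$ has constant sign, the integrand is $\pm(b/|a|-\bar\delta)$, which has mean zero. Hence $w_m$ is periodic. From the formula, $w_m$ is $C^3$ in $x$ and $C^1$ in $t$, with
\be\label{wbounds}
\|w_m\|_{C^3}+\|1/w_m\|_{C^0}+\|\partial_tw_m\|_{C^0}\le K.
\ee
Logarithmic differentiation of $w_ma$ gives
\be\label{ode}
\tfrac32(w_ma)_x-w_m(b+ma_x)=-\bar\delta\,w_m|a|.
\ee

\begin{lemma}\label{basic}
Let $m\in\{0,n\}$ and $t\in[0,T]$. For all $f\in H^{m+3}$, with $v:=\Lambda_mf$,
$$
(w_mv,\Lambda_mLf)\le K\|v\|^2-\bar\delta\int_Xw_m|a|v_x^2\,dx\le K\|v\|^2.
$$
\end{lemma}

\noindent{\bf Proof:}
We have $\partial_x^jv=\partial_x^{m+j}f$ for $j\ge1$, so the Leibniz rule gives
\be\label{leibniz}
\Lambda_mLf=av_{xxx}+b_mv_{xx}+c_mv_x+r,
\ee
where $b_m:=b+ma_x$ and $c_m:=c+mb_x+\binom m2a_{xx}$. If $m=0$, then $r=df$. If $m=n$, then $r$ consists of $\Pi Lf$ and of terms in which at most $n$ derivatives fall on $f$ and at most $n$ fall on a coefficient. Since $n\ge3$, in both cases $\|r\|\le K\|f\|_{H^m}\le K\|v\|$.

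Put $p=w_ma$, $q=w_mb_m$ and $\rho=w_mc_m$. Integration by parts yields
$$
\int_Xv\,(pv_{xxx}+qv_{xx}+\rho v_x)\,dx
=\int_X\left(\tfrac32p_x-q\right)v_x^2\,dx-\frac12\int_X(p_{xxx}-q_{xx}+\rho_x)\,v^2\,dx.
$$
By \eqref{ode}, $\frac32p_x-q=-\bar\delta w_m|a|$, which is non-positive by Assumption \ref{mean}. By \eqref{wbounds} and Assumption \ref{reg}, the last integral and $(w_mv,r)$ are at most $K\|v\|^2$ in absolute value.
\hfill$\blacksquare$

\subsection{Well-posedness of \eqref{ivp}}
We use Gronwall's inequality in the following form: if $E\ge0$ is absolutely continuous and $E'\le KE+\gamma E^{1/2}$ with $\gamma\ge0$ integrable, then $E(t)^{1/2}\le e^{Kt}\big(E(0)^{1/2}+\int_0^t\gamma\,ds\big)$. We also use the Hahn--Banach theorem, and the fact that the dual of $L^1_TH^{-n}$ is $L^\infty_TH^n$ \cite[Section IV.1]{DU}.

\medskip
\noindent{\bf Proof:} (Theorem \ref{main})

\emph{Uniqueness.} The difference $z$ of two solutions is absolutely continuous in $L^2$, with $z(0)=0$. For almost every $t$ we have $z(t)\in H^3$ and $z_t=Lz$. By \eqref{wbounds} and Lemma \ref{basic} with $m=0$,
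$$
\frac d{dt}(w_0z,z)=((\partial_tw_0)z,z)+2(w_0z,Lz)\le K(w_0z,z).
$$
Therefore $z=0$.

\medskip
\emph{An estimate for test functions.} Write $w=w_n$ and $\Lambda=\Lambda_n$, and let $L^*$ be the formal adjoint of $L$. Let $\chi$ be a smooth function on $X\times[0,T]$ with $\chi(T)=0$, and put $h:=-\chi_t-L^*\chi$, which is a continuous function. We claim that
\be\label{dual}
\sup_{t\in[0,T]}\|\chi(t)\|_{H^{-n}}\le K\|h\|_{L^1_TH^{-n}}.
\ee
Define $\psi$, $f$ and $E$ by
$$
\Lambda^*\psi=\chi,\qquad w\Lambda f=\psi,\qquad E(t):=\int_X\frac{\psi^2}w\,dx.
$$
Then $\psi$ is smooth, $f(t)\in H^{n+3}$ because $1/w$ is $C^3$ in $x$, and
$$
\|\chi\|_{H^{-n}}+\|\Lambda f\|+\|f\|_{H^n}\le KE^{1/2}.
$$
Since $(\psi_t,\psi/w)=(\psi_t,\Lambda f)=(\chi_t,f)$ and $(L^*\chi,f)=(\psi,\Lambda Lf)$, we find
\begin{align*}
-E'&=-2(\chi_t,f)+(w_t\Lambda f,\Lambda f)\\
&=2(h,f)+2(w\Lambda f,\Lambda Lf)+(w_t\Lambda f,\Lambda f)\\
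&\le K\|h\|_{H^{-n}}E^{1/2}+KE,
\end{align*}
by \eqref{wbounds} and Lemma \ref{basic} with $m=n$. As $E(T)=0$, Gronwall's inequality, run backwards from $T$, proves \eqref{dual}.

\medskip
\emph{Existence.} Let $N:=\|u_0\|_{H^n}+\|e\|_{L^1_TH^n}$. By \eqref{dual}, the linear functional
$$
h\longmapsto(u_0,\chi(0))+\int_0^T(e,\chi)\,dt
$$
is well defined on the subspace of $L^1_TH^{-n}$ formed by the functions $h$ above, and its norm is at most $KN$. The Hahn--Banach theorem therefore provides $u$, with $\|u\|_{L^\infty_TH^n}\le KN$, such that $\int_0^T(u,h)\,dt$ equals this functional. Since $n\ge3$, we may move $L^*$ onto $u$, and we obtain
\be\label{weak}
-\int_0^T(u,\chi_t)\,dt=(u_0,\chi(0))+\int_0^T(Lu+e,\chi)\,dt
\ee
for all smooth $\chi$ with $\chi(T)=0$.

Let $\tilde u\in C([0,T];L^2)$ be the right-hand side of \eqref{integral}. Integration by parts in $t$ shows that $-\int_0^T(\tilde u,\chi_t)\,dt$ also equals the right-hand side of \eqref{weak}. Since $\chi_t$ is an arbitrary smooth function, $u=\tilde u$ for almost every $t$. After a change on a null set of times, $u$ is thus a solution.

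\medskip
\emph{The three properties.} The bound $\|u(t)\|_{H^n}\le KN$ holds for almost every $t$. It holds for every $t$ because $u$ is continuous in $L^2$ and closed balls of $H^n$ are closed in $L^2$. This is (1). The interpolation inequality
$$
\|u(t)-u(s)\|_{H^{n'}}\le\|u(t)-u(s)\|^{1-n'/n}(2KN)^{n'/n}
$$
gives (2). Finally, $\Psi(u_0)-\Psi(\tilde u_0)$ is the unique solution with data $u_0-\tilde u_0$ and with $e=0$, so (3) follows from (1).
\hfill$\blacksquare$

\section{Remarks on continuity in time and smoothing}

The hypotheses of \cite[Theorem 1]{AW} imply the additional regularity required in Theorem \ref{more}. In \cite[Theorems 2 and 3]{AW}, continuity in $H^n$ is obtained in two cases: when $\bar\delta\equiv0$, and when $\bar\delta\ge\delta_0>0$ and the coefficients have one more derivative. The following density argument needs only $\bar\delta\ge0$.

\medskip
\noindent{\bf Proof:} (Theorem \ref{more})
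Let $\Lambda=\Lambda_n$ and $A:=a\partial_x^3+b_n\partial_x^2+c_n\partial_x$. Formula \eqref{leibniz} says that
\be\label{conj}
\Lambda Lf=(A+R)\Lambda f,
\ee
where $R(t)$ is an operator on $L^2$ of norm at most $K$, depending continuously on $t$. By density, \eqref{conj} holds in $H^{-3}$ for all $f\in H^n$. The operator $A$ satisfies Assumptions \ref{reg}, \ref{disp} and \ref{mean} with $3$ in place of $n$. It has the same $\bar\delta$ as $L$, because $\int_Xa_x/|a|\,dx=0$.

For $(v_0,g)\in H^3\times L^1_TH^3$, Theorem \ref{main} thus gives a solution $v=S(v_0,g)$ of $v_t=Av+g$ with $v(0)=v_0$. We repeat the computation in the uniqueness proof for $A$, now keeping the forcing and the dissipative term of Lemma \ref{basic}. Gronwall's inequality and an integration in time give
\be\label{S}
\|v(t)\|^2+\Big(\min_{[0,T]}\bar\delta\Big)\int_0^t\|v_x\|^2\,ds\le K\left(\|v_0\|+\int_0^t\|g\|\,ds\right)^2.
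\ee
Hence $S$ extends to a bounded linear map from $L^2\times L^1_TL^2$ into $C([0,T];L^2)$. The extension still satisfies \eqref{S}, with the second term omitted if $\min\bar\delta=0$, and $v(t)=v_0+\int_0^t(Av+g)\,ds$ holds in $H^{-3}$.

By \eqref{S}, the map $\Phi(v):=S(\Lambda u_0,Rv+\Lambda e)$ on $C([0,T];L^2)$ satisfies
$$
\|\Phi(v)(t)-\Phi(\tilde v)(t)\|\le K\int_0^t\|v-\tilde v\|\,ds,
$$
so Picard iteration produces a fixed point $v$. By \eqref{conj}, the function $\Lambda^{-1}v\in C([0,T];H^n)$ solves \eqref{ivp}, and so it equals $u$. Theorem \ref{main} now gives $\|v\|_{L^\infty_TL^2}\le KN$. If $\bar\delta\ge\delta_0>0$, then \eqref{S} with $g=Rv+\Lambda e$ yields $\delta_0\int_0^T\|v_x\|^2\,dt\le KN^2$. Since $\|u\|_{H^{n+1}}\le K(\|v\|+\|v_x\|)$ and $\delta_0\le K$, the smoothing estimate follows.
\hfill$\blacksquare$

\begin{remark}
When $\bar\delta\ge\delta_0>0$, we have $u(\tau)\in H^{n+1}$ for almost every $\tau$. If Assumption \ref{reg} holds with $n+1$ in place of $n$, then applying Theorem \ref{more} from such times gives $u\in C((0,T];H^{n+1})$. This includes the remaining assertion of \cite[Theorem 2]{AW}.
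\end{remark}

\end{document}
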